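\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[Exact asymptotics for self-affine measures]
{Exact asymptotics of the quantization errors for irreducible self-affine measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a strongly separated self-affine measure in the plane whose linear parts are strongly irreducible and proximal, and suppose that $\dim_H\mu>1$. We prove that, for every $r\in(0,\infty)$, the $k$th quantization error of order $r$ is asymptotic to a positive constant times $k^{-1/s_r}$, where $s_r$ is the zero of a singular value pressure. We also show that the optimal sets have a limit distribution. Unlike in the self-similar case, no arithmetic condition is needed. The same method shows that the attractor of such a system is Minkowski measurable whenever its dimension exceeds one.
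\end{abstract}

\maketitle

\section{Introduction}
Let $N\geq2$, and consider affine mappings of $\R^2$,
\[
f_i(x)=A_ix+t_i,\qquad A_i\in GL_2(\R),\quad\|A_i\|<1,\quad 1\leq i\leq N.
\]
Let $(p_i)_{i=1}^N$ be a probability vector with positive entries. The self-affine set $E$ and the self-affine measure $\mu$ are determined by
\[
E=\bigcup_{i=1}^Nf_i(E),\qquad\mu=\sum_{i=1}^Np_i\,f_i\mu,
\]
where $f\mu$ denotes the image of $\mu$ under $f$ (see \cite{Hut}). For a word $\sigma=i_1\ldots i_n$ in $\Omega_n:=\{1,\ldots,N\}^n$ we write $f_\sigma=f_{i_1}\circ\cdots\circ f_{i_n}$, $A_\sigma=A_{i_1}\cdots A_{i_n}$ and $p_\sigma=p_{i_1}\cdots p_{i_n}$. Throughout the paper we assume:
\begin{enumerate}
\item[(A1)] the sets $f_i(E)$, $1\leq i\leq N$, are pairwise disjoint;
\item[(A2)] no finite union of lines through the origin is invariant under all the $A_i$, and some $A_\sigma$ is \emph{proximal}, that is, it has two real eigenvalues of different moduli.
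\end{enumerate}

Quantization asks how well a measure can be approximated by finitely many points; the standard reference is \cite{GL00}. For $r\in(0,\infty)$, the $k$th quantization error of order $r$ is
\[
e_{k,r}(\mu):=\Big(\inf_{1\leq\card(Z)\leq k}\int d(x,Z)^r\,d\mu(x)\Big)^{1/r},
\]
where $d$ is the Euclidean distance. A set $Z$ attaining the infimum is called $k$-optimal. One can ask three questions of increasing precision. The first is to find the quantization dimension $s=\lim_k\log k/(-\log e_{k,r}(\mu))$. The second is whether $k^{r/s}e_{k,r}^r(\mu)$ stays bounded away from zero and infinity. The third is whether this sequence converges, in which case its limit is called the quantization coefficient.

For compactly supported absolutely continuous measures, all three are answered by Zador's theorem \cite{Za}, \cite[Theorem 6.2]{GL00}. For separated self-similar measures, the coefficient exists under a non-arithmeticity condition, by work of P\"otzelberger \cite{Po} and of Graf and Luschgy \cite{GL05}. Some such condition is necessary, as the middle-third Cantor measure shows \cite{GL00}.

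Less is known for self-affine measures. On Bedford--McMullen carpets, Kesseb\"ohmer and Zhu \cite{KZ} answered the first question, and Zhu \cite{Zhu} answered the second. Their arguments depend on the matrices being diagonal. For general matrices, the results I know of concern exponents only. The upper quantization dimension is determined by the $L^q$-spectrum on $(0,1)$ \cite{KNZ}, and parts of that spectrum have been studied in \cite{BF,BKK24}. The purpose of this paper is to answer all three questions under (A1) and (A2), for measures of dimension greater than one.

Let $\alpha_1(g)\geq\alpha_2(g)$ be the singular values of $g\in GL_2(\R)$. For $1\leq s\leq2$ put $\varphi^s(g):=\alpha_1(g)\alpha_2(g)^{s-1}$. If $\dim_H\mu>1$, there is a unique $s_r\in(1,2)$ such that
\begin{equation}\label{sr}
\lim_{n\to\infty}\frac1n\log\sum_{\sigma\in\Omega_n}p_\sigma^{\frac{s_r}{s_r+r}}\varphi^{s_r}(A_\sigma)^{\frac{r}{s_r+r}}=0;
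\end{equation}
see Lemma \ref{root}. The main result is the following.

\begin{theorem}\label{main1}
Assume {\rm(A1)}, {\rm(A2)} and $\dim_H\mu>1$. Then, for every $r\in(0,\infty)$, the limit
\[
\lim_{k\to\infty}k^{\frac{r}{s_r}}e_{k,r}^r(\mu)
\]
exists and is positive and finite. Moreover, for every sequence of $k$-optimal sets $Z_k$, the uniform distributions on $Z_k$ converge weakly to a probability measure $\mu_r$ on $E$. This measure does not depend on the sequence, and it satisfies
\[
\mu_r(f_\sigma(E))\asymp p_\sigma^{\frac{s_r}{s_r+r}}\varphi^{s_r}(A_\sigma)^{\frac{r}{s_r+r}}.
\]
\end{theorem}

Here $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity. The limiting case $r=\infty$ is a statement about the set $E$. We write $|S|$ for the Lebesgue measure of $S$, and $E_\delta$ for the closed $\delta$-neighbourhood of $E$.

\begin{theorem}\label{main2}
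Assume {\rm(A1)}, {\rm(A2)} and $s:=\dim_HE>1$. Then $E$ is Minkowski measurable: $\lim_{\delta\to0}\delta^{s-2}|E_\delta|$ exists and is positive and finite.
\end{theorem}

Theorem \ref{main2} is a self-affine counterpart of the theorems of Lalley \cite{La} and Gatzouras \cite{Ga} on non-arithmetic self-similar sets. It sharpens the formula of B\'ar\'any, Hochman and Rapaport \cite{BHR} for the box dimension of $E$ to an asymptotic equality. As an example for both theorems, take $N=4$, $p_i=1/4$, $t_i=(\pm0.4,\pm0.4)$, $A_1=\operatorname{diag}(0.35,0.3)$, and let $A_2=A_3=A_4$ be $0.3$ times an irrational rotation.

There are two main obstacles. First, small cylinders are long and thin, and the cost of quantizing one of them depends on a projection of $\mu$. Knowing that this projection has dimension one fixes the cost only up to a subpolynomial factor, so we need it to be absolutely continuous. Second, the shapes of the cylinders never repeat, so there is no renewal equation on the line. Our main idea is to consider the quantization problem for all linear images $g\mu$ at once. After normalization, the cost extends continuously from invertible matrices to matrices of rank one. On this larger space it is almost harmonic for a Markov chain, and a Liouville theorem forces it to converge.

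The absolute continuity is proved in Section 3. It serves as a tool, and no priority is claimed for it; see \cite{ARW,BKK26} for recent work on projections. The proof follows Shmerkin's principle \cite{Sh} of combining full dimension with Fourier decay, which we take from \cite{BHR} and \cite{Li} respectively. The relevance of large projections goes back to Falconer \cite{Fa}, and the local product structure used in Section 5 appears in Kempton's work \cite{Ke}. Section 4 is in the spirit of the renewal theory of Kesten \cite{Kes} and of Guivarc'h and Le Page \cite{GLP}, but is self-contained.

\section{Preliminaries}
After conjugating by a similarity, we may assume that $0\in E$ and that $E$ lies in the closed unit disc. We set
\[
\ua:=\min_i\alpha_2(A_i),\qquad\oa:=\max_i\alpha_1(A_i),\qquad d_0:=\min_{i\neq j}d(f_i(E),f_j(E))>0.
\]
For a word $\sigma$, let $|\sigma|$ be its length, $\sigma|_n$ its prefix of length $n$, and $\sigma^-:=\sigma|_{|\sigma|-1}$. A \emph{finite maximal antichain} is a finite set $\Gamma$ of words which contains exactly one prefix of each infinite word. For such a set, $\mu=\sum_{\sigma\in\Gamma}p_\sigma f_\sigma\mu$. The letters $C,c$ denote positive constants which may change from line to line. They never depend on a direction, a scale or a word.

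For a unit vector $v$ let $\pi_v(x):=\langle v,x\rangle$ and $m_v:=\pi_v\mu$. When $v$ is understood, we write
\[
\xi_\sigma:=|A_\sigma^Tv|,\qquad v_\sigma:=\xi_\sigma^{-1}A_\sigma^Tv,\qquad x_\sigma:=\pi_vf_\sigma(0),
\]
so that $\pi_vf_\sigma=x_\sigma+\xi_\sigma\pi_{v_\sigma}$. For $0<\rho<1$, the set
\[
\Gamma_v(\rho):=\{\sigma:\xi_\sigma\leq\rho<\xi_{\sigma^-}\}
\]
is a finite maximal antichain. Its words satisfy $\xi_\sigma>\ua\rho$ and
\[
\frac{\log\rho}{\log\ua}\leq|\sigma|\leq\frac{\log\rho}{\log\oa}+1.
\]
Even functions of $v$ are regarded as functions on the projective line $\R/\pi\mathbb Z$. Finally, put
\[
H:=-\sum_ip_i\log p_i,\qquad\chi:=-\lim_{n\to\infty}\frac1n\sum_{\sigma\in\Omega_n}p_\sigma\log\|A_\sigma\|.
\]

\begin{remark}
We will use the following known consequences of (A1) and (A2).
\begin{enumerate}
\item[(f1)] (Furstenberg; see \cite{BL}.) There is a unique probability measure $\nu$ on the projective line with $\nu=\sum_ip_iA_i^T\nu$. It satisfies $\int\sum_ip_i\log|A_i^Tv|\,d\nu(v)=-\chi$. For independent indices $i_1,i_2,\ldots$ with law $(p_i)$, the ratio $\alpha_2/\alpha_1$ of $A_{i_1}^T\cdots A_{i_n}^T$ tends to zero almost surely.
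\item[(f2)] (Guivarc'h, Le Page; see \cite[Chapters V, VI]{BL}.) Every arc of length $\rho$ has $\nu$-measure at most $C\rho^c$. For every Lipschitz function $V$ on the projective line and every $v$,
\[
\Big|\sum_{\sigma\in\Omega_n}p_\sigma V(v_\sigma)-\int V\,d\nu\Big|\leq C\operatorname{Lip}(V)e^{-cn}.
\]
In particular, the left side tends to zero uniformly in $v$ for every continuous $V$.
\item[(f3)] (Li \cite[Theorem 1.1]{Li}.) There is $\epsilon_0>0$ such that, for large $|\lambda|$, we have $|\int e^{i\lambda\phi}\psi\,d\nu|\leq|\lambda|^{-c}$ whenever $\|\psi\|_\infty\leq1$, both $\operatorname{Lip}(\psi)$ and $\|\phi\|_{C^2}$ are at most $|\lambda|^{\epsilon_0}$, and $|\phi'|\geq|\lambda|^{-\epsilon_0}$ on the support of $\psi$.
\item[(f4)] (B\'ar\'any, Hochman and Rapaport \cite{BHR}.) The number $\dim_HE$ is the affinity dimension, and $\dim_H\mu$ is the Lyapunov dimension. In particular, $\dim_H\mu>1$ if and only if $H>\chi$. In that case, for $\nu$-almost every $v$, the measure $m_v$ has local dimension one $m_v$-almost everywhere.
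\end{enumerate}
\end{remark}

Li's theorem is stated for Zariski dense random walks on $SL_2(\R)$ with an exponential moment. If some $\det A_i$ is negative, we apply it to the normalized walk stopped at its first return to positive determinant. This walk has the same stationary measure.

Apply (f3) to $\phi(t)=\tan(t-t_0)$, cut off at a distance from the pole equal to a small negative power of $|\lambda|$. By (f2), the part removed has polynomially small mass. We obtain $\epsilon_1\in(0,1]$ such that
\begin{equation}\label{decay}
\Big|\int e^{i\lambda\tan(t-t_0)}\,d\nu(t)\Big|\leq C|\lambda|^{-\epsilon_1}\qquad\text{for all }\lambda\neq0\text{ and all }t_0.
\end{equation}

Now let $r\in(0,\infty]$, with the convention $1/\infty=0$. We define
\[
B_i:=p_i^{1/r}A_i,\qquad\Lambda(g):=\frac{\alpha_1(g)}{\alpha_2(g)},\qquad\ell(g):=\alpha_2(g)\Lambda(g)^{-1/r}.
\]
For $1\leq s\leq2$ and $\theta:=(1+s/r)^{-1}$, direct computation gives
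\begin{equation}\label{phi}
\varphi^s(g)^\theta=\Lambda(g)\,\ell(g)^{s\theta}.
\end{equation}
Since $\varphi^s$ is submultiplicative, the limit
\[
P_r(s):=\lim_{n\to\infty}\frac1n\log\sum_{\sigma\in\Omega_n}\varphi^s(B_\sigma)^\theta
\]
exists. For $r<\infty$, equation (\ref{sr}) says that $P_r(s_r)=0$. For $r=\infty$, the zero of $P_r$ is the affinity dimension.

\begin{lemma}\label{root}
If $H>\chi$, then $P_r$ has a unique zero $s_r$, and $1<s_r<2$.
\end{lemma}
\begin{proof}
We have $c^{|\sigma|}\leq\ell(B_\sigma)\leq\oa^{|\sigma|}$, and $s\theta$ is strictly increasing in $s$. By (\ref{phi}), $P_r$ is continuous and strictly decreasing. Note that
\[
\varphi^s(B_\sigma)^\theta=p_\sigma\big(\varphi^s(A_\sigma)/p_\sigma\big)^\theta.
\]
Jensen's inequality therefore gives $P_r(1)\geq\theta(H-\chi)>0$ and $P_r(2)\leq\theta\log\sum_i|\det A_i|$, with the respective values of $\theta$. For small $\delta$, the sets $f_i(E_\delta)$ are disjoint and lie in $E_{\oa\delta}$. Hence $\sum_i|\det A_i|<1$.
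\end{proof}

In Sections 3 to 5 we assume that $H>\chi$.

\section{The absolute continuity of the projections of $\mu$}
Let $\kappa_\rho$ be the uniform probability density on $[-\rho,\rho]$, and put $u_{v,\rho}:=m_v*\kappa_\rho$. We will use three elementary facts.
\begin{itemize}
\item Moving each point of a probability measure by at most $t$ changes its convolution with $\kappa_\rho$ by at most $t/\rho$ in $L^1$.
\item The function $u_{v,2\rho}$ is the average of the translates of $u_{v,\rho}$ by $\pm\rho$.
\item We have $(\pi_vf_\sigma\mu)*\kappa_\rho(y)=\xi_\sigma^{-1}u_{v_\sigma,\rho/\xi_\sigma}\big((y-x_\sigma)/\xi_\sigma\big)$.
\end{itemize}
The first lemma makes (f4) uniform and quantitative. Its proof adapts arguments from \cite{HS,SS}.

\begin{lemma}\label{Lq}
Let $\epsilon>0$. For all sufficiently small $a>0$, we have $\int u_{v,\rho}^{1+a}\leq C\rho^{-\epsilon a}$ for all $v$ and all $0<\rho\leq1$.
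\end{lemma}
\begin{proof}
Let $0<8\rho\leq R\leq1$ and $a\geq0$. For $\sigma\in\Gamma:=\Gamma_v(R/8)$, put
\[
\rho_\sigma:=\rho/\xi_\sigma\geq\rho/R,\qquad b_\sigma:=\sum\{p_\tau:\tau\in\Gamma,\ |x_\tau-x_\sigma|\leq R/2\}.
\]
We have $u_{v,\rho}=\sum_{\sigma\in\Gamma}p_\sigma g_\sigma$, where $g_\sigma:=(\pi_vf_\sigma\mu)*\kappa_\rho$ is supported within distance $R/4$ of $x_\sigma$. H\"older's inequality at each point gives $u_{v,\rho}^{1+a}\leq\sum p_\sigma b_\sigma^ag_\sigma^{1+a}$. Hence
\begin{equation}\label{q1}
\int u_{v,\rho}^{1+a}\leq(8/\ua)^a\sum_{\sigma\in\Gamma}p_\sigma(b_\sigma/R)^a\int u_{v_\sigma,\rho_\sigma}^{1+a}.
\end{equation}
On the support of $(\pi_vf_\sigma\mu)*\kappa_R$ we have $b_\sigma\leq4Ru_{v,2R}$. Since $\|u_{v,2R}\|_{1+a}\leq\|u_{v,R}\|_{1+a}$, it follows that
\begin{equation}\label{q2}
\sum_{\sigma\in\Gamma}p_\sigma(b_\sigma/R)^a\leq4^a\int u_{v,2R}^a\,u_{v,R}\leq4^a\int u_{v,R}^{1+a}.
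\end{equation}
Both inequalities are equalities at $a=0$, so we may differentiate them there. With $D(v,\rho):=\int u_{v,\rho}\log u_{v,\rho}$, we obtain
\begin{equation}\label{q3}
D(v,\rho)\leq D(v,R)+\log(32/\ua)+\sum_{\sigma\in\Gamma}p_\sigma D(v_\sigma,\rho_\sigma).
\end{equation}

We claim that $\sup_vD(v,\rho)\leq o(\log(1/\rho))$ as $\rho\to0$. For $J\geq3$, define
\[
D_J(v):=\max\Big\{0,\sup_{\rho\geq e^{-J}}D(v,\rho)\Big\}.
\]
This is a continuous function with values in $[0,J]$. We have
\[
D(v,\rho)\leq\int\log\frac{m_v([z-2\rho,z+2\rho])}{2\rho}\,dm_v(z).
\]
So (f4), Fatou's lemma and dominated convergence give $\int D_J\,d\nu=o(J)$.

Put $R=e^{-t}$ and $\rho=e^{-t-J}$ in (\ref{q3}), and integrate over $t\in[0,T]$. A word $\sigma$ belongs to $\Gamma_v(e^{-t}/8)$ for a set of $t$ of length at most $\log(1/\ua)$, and only if $|\sigma|\leq C(T+1)$. By (f2), for $T$ large in terms of $J$ and for all $v$,
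\begin{align*}
\int_T^{T+J}D(v,e^{-t})\,dt&\leq J^2+CT+C\sum_{|\sigma|\leq C(T+1)}p_\sigma D_J(v_\sigma)\\
&\leq CT\Big(1+\int D_J\,d\nu\Big),
\end{align*}
with $C$ independent of $J$. By (\ref{q3}) again, $D(v,e^{-T-2J})\leq D(v,e^{-t})+C+2J$ for $T\leq t\leq T+J$. Thus
\[
\limsup_{T\to\infty}\frac1T\sup_vD(v,e^{-T})\leq\frac CJ\Big(1+\int D_J\,d\nu\Big).
\]
Letting $J\to\infty$ proves the claim.

By the claim, we can fix $J\geq3$ such that $\log(32/\ua)+\max_vD_J(v)\leq\epsilon J/2$. Uniformly in $v$ and $\rho\geq e^{-J}$, we have $\int u_{v,\rho}^{1+a}\leq1+aD_J(v)+O(a^2)$. So for all small $a$,
\[
(32/\ua)^a\int u_{v,\rho}^{1+a}\leq e^{\epsilon aJ}\qquad(\rho\geq e^{-J}).
\]
Now (\ref{q1}) and (\ref{q2}) give $\int u_{v,e^{-J}R}^{1+a}\leq e^{\epsilon aJ}\int u_{v,R}^{1+a}$ for $R\leq1$. The lemma follows by iteration.
\end{proof}

\begin{lemma}\label{LD}
For all sufficiently small $a>0$, all $v$ and all $n$,
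\[
\sum_{\sigma\in\Omega_n}p_\sigma^{1+a}\xi_\sigma^{-a}\leq Ce^{-an(H-\chi)/2}.
\]
\end{lemma}
\begin{proof}
By (f1) and (f2), there is $n_0$ such that, for all $v$,
\[
\sum_{\sigma\in\Omega_{n_0}}p_\sigma\log(p_\sigma/\xi_\sigma)\leq-\tfrac34n_0(H-\chi).
\]
Taylor expansion in $a$ gives the assertion for $n=n_0$ with $C=1$. The supremum over $v$ of the sum in the lemma is submultiplicative in $n$, and this gives the general case.
\end{proof}

The next lemma is the main estimate of this section. A small rotation of $v$ translates different cylinders by different amounts, and (\ref{decay}) makes their oscillations cancel.

\begin{lemma}\label{avg}
We have $\int\|u_{v,\delta}-u_{v,2\delta}\|_1\,d\nu(v)\leq C\delta^c$ for $0<\delta\leq1$.
\end{lemma}
\begin{proof}
We may assume that $\delta$ is small. Set
\[
\eta:=\frac{\log\oa}{10\log\ua}\leq\frac1{10},\qquad b:=\frac{(H-\chi)\eta}{12\log(1/\ua)},\qquad\epsilon:=\min\Big\{\frac b4,\frac{\epsilon_1\eta}8\Big\},
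\]
and put $w:=\delta^{1-\eta}$ and $W:=\delta^{-\epsilon}w$. The choice of $\eta$ ensures that $\|A_\sigma\|\leq\xi_\sigma^{10\eta}$ for every word and every direction. Fix $a$ for which Lemmas \ref{Lq} and \ref{LD} hold with this $\epsilon$. Let
\[
\Delta u:=u-\tfrac12u(\cdot-\delta)-\tfrac12u(\cdot+\delta),
\]
so that $\Delta u_{v,\delta}=u_{v,\delta}-u_{v,2\delta}$.

\emph{Step 1: localizing the direction.} Stop the random product $T=A_{i_1}^T\cdots A_{i_n}^T$ at the first time when $\alpha_2(T)/\alpha_1(T)\leq w$. This time is almost surely finite by (f1), and at this time $\alpha_2(T)/\alpha_1(T)\asymp w$. By stationarity and optional stopping, $\nu$ is the average of the measures $T\nu$. It therefore suffices to prove the estimate for each $T\nu$, uniformly in $T$.

By the singular value decomposition, there is an orthonormal basis $v,v^\perp$ such that $T\nu$ is the law of the direction
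\[
v(t):=(v+tv^\perp)/\sqrt{1+t^2},
\]
where $t=\pm\frac{\alpha_2(T)}{\alpha_1(T)}\tan(t'-t_0)$ and $t'$ has law $\nu$. By (\ref{decay}) and (f2),
\begin{equation}\label{window}
|\mathbb E e^{i\lambda t}|\leq C|w\lambda|^{-\epsilon_1},\qquad\mathbb P(|t|>W)\leq C\delta^{c\epsilon}.
\end{equation}
It remains to bound the expectation of $\|\Delta u_{v(t),\delta}\|_1$ over the event $|t|\leq W$.

\emph{Step 2: replacing rotations by translations.} For $\sigma\in\Gamma:=\Gamma_v(w)$, put
\[
y_\sigma:=\langle v^\perp,f_\sigma(0)\rangle,\qquad g_\sigma:=(\pi_vf_\sigma\mu)*\kappa_\delta.
\]
If $z\in f_\sigma(E)$ and $|t|\leq W$, then
\[
|\langle v(t),z\rangle-\langle v,z\rangle-ty_\sigma|\leq w^{10\eta}W+CW^2\leq C\delta^{1+\eta}.
\]
So $u_{v(t),\delta}$ differs from $\sum_{\sigma\in\Gamma}p_\sigma g_\sigma(\cdot-ty_\sigma)$ by at most $C\delta^\eta$ in $L^1$.

Let $g'_\sigma$ equal $g_\sigma$ where $g_\sigma\leq\delta^{-\epsilon}/\xi_\sigma$, and zero elsewhere. Since $\delta/\xi_\sigma\asymp\delta^\eta$, Lemma \ref{Lq} and Markov's inequality give the first of the bounds
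\[
\|g_\sigma-g'_\sigma\|_1\leq C\delta^{\epsilon a(1-\eta)},\qquad\|g'_\sigma\|_2^2\leq C\delta^{-\epsilon}/w.
\]
The second is immediate from the definition. We may thus replace $g_\sigma$ by $g'_\sigma$.

\emph{Step 3: removing heavy groups of words.} Let $n$ be the largest integer with $d_0\ua^n\geq2\delta^{\eta/2}$. All words of $\Gamma$ are longer than $n$, and $e^{-n(H-\chi)/2}\asymp\delta^{3b}$. Partition $\R$ into intervals $I$ of length $W$. For $\tau\in\Omega_n$, put
\[
M_{I,\tau}:=\sum\{p_\sigma:\sigma\in\Gamma,\ x_\sigma\in I,\ \sigma|_n=\tau\}.
\]
For every $y\in I$ we have $M_{I,\tau}\leq4Wp_\tau\,(\pi_vf_\tau\mu)*\kappa_{2W}(y)$. Raise this to the power $1+a$, average over $y\in I$, and sum. Lemmas \ref{Lq} and \ref{LD} give
\[
\sum_{I,\tau}M_{I,\tau}^{1+a}\leq CW^a\delta^{-\epsilon a}\sum_{\tau\in\Omega_n}p_\tau^{1+a}\xi_\tau^{-a}\leq CW^a\delta^{2ab}.
\]
Hence the groups with $M_{I,\tau}>W\delta^b$ have total mass at most $C\delta^{ab}$, and we may discard their words. Let $\Gamma_I$ be the set of remaining words with $x_\sigma\in I$, and put
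\[
M_I:=\sum_{\sigma\in\Gamma_I}p_\sigma,\qquad S_I(t):=\sum_{\sigma\in\Gamma_I}p_\sigma\,\Delta g'_\sigma(\cdot-ty_\sigma).
\]

\emph{Step 4: the second moment.} Suppose that $\sigma,\sigma'\in\Gamma_I$ and $\sigma|_n\neq\sigma'|_n$. By (A1), $|f_\sigma(0)-f_{\sigma'}(0)|\geq2\delta^{\eta/2}$. Since $|x_\sigma-x_{\sigma'}|\leq W$, we get $|y_\sigma-y_{\sigma'}|\geq\delta^{\eta/2}$. The Fourier multiplier of $\Delta$ is $1-\cos\delta\lambda$, and its square is at most $4|\delta\lambda|^{\epsilon_1}$. Plancherel's theorem and (\ref{window}) therefore give
\begin{align*}
\big|\mathbb E\big\langle\Delta g'_\sigma(\cdot-ty_\sigma),\Delta g'_{\sigma'}(\cdot-ty_{\sigma'})\big\rangle\big|
&\leq C\Big(\frac{\delta}{w|y_\sigma-y_{\sigma'}|}\Big)^{\epsilon_1}\|g'_\sigma\|_2\|g'_{\sigma'}\|_2\\
&\leq C\delta^{\epsilon_1\eta/2}\,\delta^{-\epsilon}/w.
\end{align*}
The pairs with $\sigma|_n=\sigma'|_n$ have total weight at most $W\delta^bM_I$. Consequently,
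\[
\mathbb E\|S_I(t)\|_2^2\leq C\frac{\delta^{-\epsilon}}w\big(W\delta^bM_I+\delta^{\epsilon_1\eta/2}M_I^2\big).
\]
For $|t|\leq W$, the function $S_I(t)$ is supported in an interval of length $CW$. By the Cauchy--Schwarz inequality,
\[
\mathbb E\big[\|S_I(t)\|_1;\,|t|\leq W\big]\leq C\delta^{-\epsilon}\big(\delta^{b/2}(WM_I)^{1/2}+\delta^{\epsilon_1\eta/4}M_I\big).
\]
At most $C/W$ of the $M_I$ are nonzero, and $\sum_IM_I\leq1$. So $\sum_I(WM_I)^{1/2}\leq C$. By the choice of $\epsilon$, the sum over $I$ of the last display is at most $C\delta^\epsilon$. This completes the proof.
\end{proof}

\begin{proposition}\label{ac}
For every unit vector $v$, the measure $m_v$ has a density $h_v$. The mapping $v\mapsto h_v$ is continuous into $L^1(\R)$.
\end{proposition}
\begin{proof}
Summing Lemma \ref{avg} over dyadic scales shows that $h_v$ exists for $\nu$-almost every $v$, and that $\int\|h_v-u_{v,\rho}\|_1\,d\nu\leq C\rho^c$. For small $\rho$, define
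\[
V(v):=\sup_{\rho\leq\rho'\leq\rho/\ua}\|u_{v,\rho'}-u_{v,2\rho'}\|_1.
\]
Then $\operatorname{Lip}(V)\leq C/\rho$. Whenever $h_v$ exists,
\[
V(v)\leq\sup_{|t|\leq\rho/\ua}\|h_v(\cdot+t)-h_v\|_1\leq2\|h_v-u_{v,\sqrt\rho}\|_1+C\sqrt\rho.
\]
So $\int V\,d\nu\leq C\rho^{c_1}$ for some $c_1>0$.

Now let $v$ be arbitrary, and take $\rho=\delta^\gamma$ with $0<\gamma\leq1/2$. The words of $\Gamma_v(\delta/\rho)$ have lengths between $c\log(1/\delta)$ and $C\log(1/\delta)$. Applying (f2) to each of these lengths, we get
\[
\|u_{v,\delta}-u_{v,2\delta}\|_1\leq\sum_{\sigma\in\Gamma_v(\delta/\rho)}p_\sigma V(v_\sigma)\leq C\log(1/\delta)\big(\delta^{c_1\gamma}+\delta^{c_2-\gamma}\big),
\]
where $c_2>0$ does not depend on $\gamma$. Choose $\gamma<c_2$. Then $u_{v,2^{-j}}$ converges in $L^1$ as $j\to\infty$, uniformly in $v$. The limit is a density of $m_v$. It is continuous in $v$ because each $u_{v,2^{-j}}$ is.
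\end{proof}

We record two consequences. For each word $\sigma$, the measure $\pi_vf_\sigma\mu$ depends continuously on $v$ in total variation. Also, the family $(h_v)$ is compact in $L^1$, and hence uniformly integrable. So there is $\epsilon_2>0$ such that, for all $v$ and all Borel sets $S$,
\begin{equation}\label{ui}
|S|\leq\epsilon_2\quad\Longrightarrow\quad m_v(S)\leq1/2.
\end{equation}

\section{The convergence of almost additive functions of matrices}
Fix $r\in(0,\infty]$, and put $s=s_r$ and $\theta=(1+s/r)^{-1}$. Let $X$ be the set of all nonzero real $2\times2$ matrices. For $g\in GL_2(\R)$, we define
\[
\widetilde g:=|\det g|^{-\frac{1+1/r}{1+2/r}}\,g.
\]
The mapping $g\mapsto\widetilde g$ is an automorphism of $GL_2(\R)$, and $\ell(g)=\|\widetilde g\|^{-1-2/r}$. Thus $\ell(g)\to\infty$ means that $\widetilde g\to0$.

Put $\zeta:=(2-s)\theta>0$ and $\beta:=s\theta(1+2/r)$. Since $\varphi^s(g)=|\det g|^{s-1}\|g\|^{2-s}$, there is a fixed power $\omega(g)$ of $|\det g|$ such that
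\[
\varphi^s(g)^\theta=\omega(g)\|\widetilde g\|^\zeta.
\]
We write $M_\sigma:=\widetilde{B_\sigma}$ and $\omega_\sigma:=\omega(B_\sigma)$. The $M_i$ are scalar multiples of the $A_i$, so they satisfy (A2). Since $\ell(B_\sigma)\leq\oa^{|\sigma|}$, we also have $\|M_\sigma\|\geq e^{c|\sigma|}$.

By the Schauder--Tychonoff theorem, there is a probability measure $\vartheta$ on the projective line such that $\sum_i\omega_iM_i(|M_iu|^\zeta\vartheta)=\lambda_0\vartheta$ for some $\lambda_0>0$. Here $u$ denotes a unit vector, and $|M_iu|^\zeta\vartheta$ is the measure with density $|M_iu|^\zeta$. By (A2), $\vartheta$ is not a point mass. Therefore
\[
\Psi(x):=\int|xu|^\zeta\,d\vartheta(u)\asymp\|x\|^\zeta\qquad(x\in X),
\]
and $\sum_i\omega_i\Psi(xM_i)=\lambda_0\Psi(x)$. Iterating at the identity gives $\lambda_0^n\asymp\sum_{\sigma\in\Omega_n}\varphi^s(B_\sigma)^\theta$. Since $P_r(s)=0$, we get $\lambda_0=1$. Hence the function $\mathcal E(g):=\omega(g)\Psi(\widetilde g)$ satisfies
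\begin{equation}\label{E}
\mathcal E(g)=\sum_i\mathcal E(gB_i),\qquad\mathcal E(g)\asymp\varphi^s(g)^\theta,\qquad\mathcal E(Tg)=T^{s\theta}\mathcal E(g)\quad(T>0).
\end{equation}

The numbers
\[
\Pi_\sigma(x):=\omega_\sigma\Psi(xM_\sigma)/\Psi(x)
\]
are the transition probabilities of a Markov chain $x\to xM_i$ on $X$. They are positive, continuous, and unchanged when $x$ is multiplied by a scalar. For every finite maximal antichain $\Gamma$,
\begin{equation}\label{cut}
\sum_{\sigma\in\Gamma}\omega_\sigma\|M_\sigma\|^\zeta\leq C\sum_{\sigma\in\Gamma}\omega_\sigma\Psi(M_\sigma)=C\Psi(\mathrm{Id}).
\end{equation}
Taking $\Gamma=\Omega_n$ and using $\|M_\sigma\|\geq e^{cn}$, we see that $\sum_i\omega_i<1$.

We first prove a Liouville theorem for this chain.

\begin{lemma}\label{liouville}
Let $U:X\to\R$ be bounded, with $U(x)=\sum_i\Pi_i(x)U(xM_i)$ and $U(Ox)=U(x)$ for all orthogonal $O$. Suppose that $U(x')-U(x)\to0$ uniformly as $\|x'-x\|/\|x\|\to0$. Then $U$ is constant.
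\end{lemma}
\begin{proof}
Let $M=M_\sigma$ be proximal, with eigenvalues $|\lambda|>|\lambda'|$. Let $P$ be its spectral projection for $\lambda$. By (A2), for each $x\in X$ there is a word $\tau$ with $xM_\tau P\neq0$.

We show that $U(|\lambda|x)=U(x)$. Let $m:=\sup_x(U(|\lambda|x)-U(x))$, and take a maximizing sequence $(x_n)$. By the Arzel\`a--Ascoli theorem, we may assume that $x_n/\|x_n\|\to x_0$ and that $U(\|x_n\|\,\cdot)\to U^*$ locally uniformly. The function $U^*$ satisfies the hypotheses of the lemma. The function $U^*(|\lambda|x)-U^*(x)$ is harmonic for the chain and attains its maximum $m$ at $x_0$. So it equals $m$ at every point $x_0M_\tau$.

Choose $\tau$ with $x_0M_\tau P\neq0$, and put $y_n:=x_0M_\tau M^n$. Then $\|y_{n+1}-\lambda y_n\|=o(\|y_n\|)$. As $U^*$ is even, $U^*(y_{n+1})-U^*(y_n)\to m$. Since $U^*$ is bounded, $m=0$. The same argument applies to $-U$, and the assertion follows.

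Thus the closed group $\mathcal P:=\{t>0:U(t\,\cdot)=U\}$ contains the spectral radius of every proximal product of the $M_i$. Work in a basis in which $M=\operatorname{diag}(\lambda,\lambda')$. Let $K$ be any product with $K_{11}\neq0$. For large $n$, the matrix $M^nK$ is proximal, with spectral radius $|\lambda|^n(|K_{11}|+o(1))$. So $|K_{11}|\in\mathcal P$.

By (A2), every line has an infinite orbit, and the same holds for the dual action. Hence there are products $K,K'$ with $K_{11}K_{12}\neq0$ and $K'_{11}K'_{21}\neq0$. Then
\[
(KM^nK')_{11}=\lambda^nK_{11}K'_{11}\big(1+\gamma(\lambda'/\lambda)^n\big),\qquad\gamma\neq0.
\]
So $\mathcal P$ contains numbers different from $1$ and arbitrarily close to $1$. It follows that $\mathcal P=(0,\infty)$.

Being scale invariant, $U$ attains its maximum at some point $x_0$. It also attains it at all the points $x_0M_\tau M^n$, and hence at some nonzero matrix of the form $xP$. The same is true of the minimum. Any two nonzero matrices of the form $xP$ differ by a scalar and a rotation on the left. So the maximum equals the minimum.
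\end{proof}

If $\Lambda(g)>1$, let $v(g)$ be the direction in which $|gv|=\alpha_1(g)$.

\begin{proposition}\label{renewal}
Let $F:GL_2(\R)\to[0,\infty)$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $F$ is continuous, and $F(Og)=F(g)$ for all orthogonal $O$.
\item[\rm(b)] $|F(g)-\sum_iF(gB_i)|\leq C\Lambda(g)$ for all $g$.
\item[\rm(c)] The sequence $F(g_n)/\Lambda(g_n)$ has a finite limit whenever $\Lambda(g_n)\to\infty$, $v(g_n)$ converges, and $\ell(g_n)$ converges in $(0,\infty)$.
\item[\rm(d)] $F(g)/\Lambda(g)\to\infty$ uniformly as $\ell(g)\to\infty$.
\end{enumerate}
Then $F(g)/\mathcal E(g)$ converges to a positive and finite constant as $\ell(g)\to\infty$.
\end{proposition}
\begin{proof}
Define $G(\widetilde g):=F(g)/\mathcal E(g)$. By (\ref{phi}),
\begin{equation}\label{G}
G(x)=\frac{F(g)}{\Lambda(g)}\cdot\frac{\|x\|^{\beta+\zeta}}{\Psi(x)},\qquad x=\widetilde g.
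\end{equation}
If $\widetilde{g_n}$ converges to a matrix of rank one, then $(g_n)$ satisfies the conditions in (c). So $G$ extends to a continuous function on $X$. By (b),
\[
\Big|G(x)-\sum_i\Pi_i(x)G(xM_i)\Big|\leq C\|x\|^\beta.
\]

\emph{Step 1: summing the errors.} If $\|xM_\sigma\|\leq2\|x\|$, then $\Pi_\sigma(x)\leq C\omega_\sigma$. Moreover, $\sum_\sigma\omega_\sigma<\infty$, where the sum is over all words. By the strong Markov property, the expected number of visits of the chain to a shell $\{t<\|x\|\leq2t\}$ is bounded, uniformly in $t$ and in the starting point. Summing over dyadic shells gives
\begin{equation}\label{stop}
\Big|G(x)-\sum_{\sigma\in\Gamma}\Pi_\sigma(x)G(xM_\sigma)\Big|\leq Ct^\beta
\end{equation}
for every finite maximal antichain $\Gamma$ such that $\|xM_\tau\|<t$ for all proper prefixes $\tau$ of words in $\Gamma$.

Let $x$ be invertible, with $\|x\|<t$. Since $\|M_\sigma\|\geq e^{c|\sigma|}$, the minimal words with $\|xM_\sigma\|\geq t$ form such an antichain. Put $L:=\max_i\|M_i\|$ and $X_t:=\{t\leq\|x\|\leq Lt\}$. Invertible matrices are dense in $X$, so
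\begin{equation}\label{max}
\min_{X_t}G-Ct^\beta\leq G(x)\leq\max_{X_t}G+Ct^\beta\qquad(\|x\|<t).
\end{equation}
In particular, $G$ is bounded on $\{\|x\|\leq L\}$. By (\ref{G}) and (d), $t^{-\beta}\min_{X_t}G\to\infty$ as $t\to0$. Applying (\ref{max}) with one small $t$, we see that $G$ is bounded away from zero near $0$.

\emph{Step 2: equicontinuity.} Fix a small $t$. Let $x,x'$ be invertible, with $\|x\|\leq t/2$ and $\|x-x'\|\leq\eta^2\|x\|$, where $\eta<1/2$. Let $\Gamma$ consist of the minimal words with $\max\{\|xM_\sigma\|,\|x'M_\sigma\|\}\geq t$. Then (\ref{stop}) holds for both $x$ and $x'$.

Call $\sigma\in\Gamma$ \emph{bad} if $\|xM_\sigma\|<\eta\|x\|\|M_\sigma\|$. For a bad word,
\[
\Pi_\sigma(x)+\Pi_\sigma(x')\leq C\eta^\zeta\omega_\sigma\|M_\sigma\|^\zeta.
\]
By (\ref{cut}), the bad words contribute at most $C\eta^\zeta$ to either sum.

For the other words, $\|xM_\sigma-x'M_\sigma\|\leq\eta\|xM_\sigma\|$, and both matrices lie in the compact set $\{t/2\leq\|y\|\leq Lt\}$. Hence $\Pi_\sigma(x')/\Pi_\sigma(x)\to1$ and $G(x'M_\sigma)-G(xM_\sigma)\to0$ as $\eta\to0$, uniformly for fixed $t$. We conclude that
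\[
|G(x)-G(x')|\leq Ct^\beta+o(1)\qquad(\eta\to0).
\]
By continuity, this also holds for singular $x,x'$.

\emph{Step 3: convergence.} By Step 2 and the Arzel\`a--Ascoli theorem, there are $t_n\to0$ such that $G(t_n\,\cdot)$ converges locally uniformly on $X$. The limit satisfies the hypotheses of Lemma \ref{liouville}, so it is a constant. By (\ref{max}) with $t=t_n$, the function $G(x)$ tends to this constant as $x\to0$. The constant is positive by Step 1.
\end{proof}

\section{The existence of the quantization coefficient for $\mu$}
Let $r\in(0,\infty)$. It is convenient to pay for each point instead of fixing the number of points, as in \cite{GLL}. For a finite measure $m$ with compact support in $\R^2$, we define
\[
\mathcal F(m):=\inf_Z\Big\{\int d(z,Z)^r\,dm(z)+\card(Z)\Big\},
\]
where $Z$ runs over the non-empty finite sets. The functional $\mathcal F$ is monotone, subadditive and invariant under isometries. Dilating $m$ by a factor $T$ has the same effect on $\mathcal F$ as multiplying $m$ by $T^r$. We will apply Proposition \ref{renewal} to
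\[
F(g):=\mathcal F(g\mu).
\]

\begin{lemma}\label{abd}
The function $F$ has the properties {\rm(a)}, {\rm(b)} and {\rm(d)}.
\end{lemma}
\begin{proof}
In the definition of $F(g)$ we may take $Z$ inside the disc of radius $\|g\|$, and (a) follows.

We have $\mathcal F(p_i\,gf_i\mu)=F(gB_i)$, so $F(g)\leq\sum_iF(gB_i)$. Conversely, let $Z$ be given. By adding at most $C\Lambda(g)$ points, we can ensure that $d(z,Z)\leq d_0\alpha_2(g)/3$ on $g(E)$. The sets $gf_i(E)$ are at least $d_0\alpha_2(g)$ apart. So no point of $Z$ is now a nearest point for two of them, and $\sum_iF(gB_i)\leq F(g)+C\Lambda(g)$. This proves (b).

For (d), project onto the long axis of the image of the unit disc under $g$. The projection of $g\mu$ is a dilate of some $m_v$ by the factor $\alpha_1(g)$. If $\card(Z)=k$, then (\ref{ui}) shows that half of the mass of $g\mu$ lies at distance at least $\epsilon_2\alpha_1(g)/(2k)$ from $Z$. Hence
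\[
F(g)\geq\inf_{k\geq1}\big\{c(\alpha_1(g)/k)^r+k\big\}\geq c\,\alpha_1(g)^{\frac r{r+1}}=c\,\Lambda(g)\,\ell(g)^{\frac r{r+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{homog}
The function $F$ has the property {\rm(c)}.
\end{lemma}
\begin{proof}
Let $S_\Lambda:=\operatorname{diag}(\Lambda,1)$. For a finite measure $m$ on $[-1,1]^2$, put
\[
\mathcal G_\Lambda(m):=\inf_Z\Big\{\int d(S_\Lambda z,Z)^r\,dm(z)+\frac{\card(Z)}\Lambda\Big\}.
\]
Let $\mu^v$ be the image of $\mu$ under $(\pi_v,\pi_{v^\perp})$. Since $\alpha_2(g)^r=\Lambda(g)\ell(g)^r$, the singular value decomposition gives
\[
F(g)/\Lambda(g)=\mathcal G_{\Lambda(g)}\big(\ell(g)^r\mu^{v(g)}\big).
\]

Let $R\geq2$. By adding at most $2\Lambda/R+2$ points on the horizontal axis, we can always ensure that $d(S_\Lambda z,Z)\leq R$ on $[-1,1]^2$. Up to the error $2/R+2/\Lambda$, this has two consequences.
\begin{enumerate}
\item[(i)] Changing $m$ by $\epsilon$ in total variation changes $\mathcal G_\Lambda(m)$ by at most $R^r\epsilon$.
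\item[(ii)] Moving the mass of $m$ vertically by at most $\epsilon$, within the square, changes $\mathcal G_\Lambda(m)$ by at most $m(\R^2)$ times the modulus of continuity of $t^r$ on $[0,R]$ at $\epsilon$.
\end{enumerate}

Call $m$ a \emph{step measure} if $m=\sum_j\mathcal L|_{I_j}\times\tau_j$, where $\mathcal L$ is Lebesgue measure, the $I_j$ are finitely many disjoint intervals, and the $\tau_j$ are finite measures on $[-1,1]$. We claim that $\lim_{\Lambda\to\infty}\mathcal G_\Lambda(m)$ exists for every step measure.

Put $F_j(\Lambda):=\mathcal F(\mathcal L|_{\Lambda I_j}\times\tau_j)$. This function is monotone and subadditive in $\Lambda$, so $F_j(\Lambda)/\Lambda$ converges by Fekete's lemma. Subadditivity also gives $\Lambda\mathcal G_\Lambda(m)\leq\sum_jF_j(\Lambda)$.

For the converse, take $Z$ with all distances at most $R$, as above. For the $j$th block, use the points of $Z$ in $\Lambda I_j\times\R$, together with the two endpoints of $\Lambda I_j\times\{0\}$. Distances can increase only within distance $R$ of the ends of the block, and there they are at most $R+1$. Thus
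\[
\sum_jF_j(\Lambda)\leq\Lambda\mathcal G_\Lambda(m)+2\Lambda/R+O(1),
\]
where $O(1)$ depends on $m$ and $R$ only. Divide by $\Lambda$, let $\Lambda\to\infty$, and then let $R\to\infty$. This proves the claim.

Now suppose that $\Lambda_n\to\infty$, $v_n\to v$ and $\ell_n\to\ell\in(0,\infty)$. For a word $\sigma$, put $y_\sigma:=\pi_{v^\perp}f_\sigma(0)$. For large $n$, the measure
\[
\sum_{\sigma\in\Omega_l}p_\sigma\,(\pi_{v_n}f_\sigma\mu)\times\delta_{y_\sigma}
\]
is obtained from $\mu^{v_n}$ by moving mass vertically by at most $2\oa^l$. By Proposition \ref{ac}, it converges in total variation to the same expression with $v$ in place of $v_n$. Approximating the densities by step functions, we can approximate this limit in total variation by a step measure.

Given $\epsilon>0$, choose first $R$, then $l$, and then the step measure. By (i) and (ii), we obtain a step measure $m$ with
\[
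\limsup_{n\to\infty}\big|\mathcal G_{\Lambda_n}(\ell_n^r\mu^{v_n})-\mathcal G_{\Lambda_n}(m)\big|\leq\epsilon.
\]
By the claim, $\mathcal G_{\Lambda_n}(\ell_n^r\mu^{v_n})$ is a Cauchy sequence.
\end{proof}

We can now determine the asymptotics for all linear images of $\mu$.

\begin{proposition}\label{zador}
There is $Q\in(0,\infty)$ such that, for every $g\in GL_2(\R)$,
\[
\lim_{k\to\infty}k^{\frac r{s_r}}e_{k,r}^r(g\mu)=Q\,\mathcal E(g)^{1+\frac r{s_r}}.
\]
\end{proposition}
\begin{proof}
Write $V_k:=e_{k,r}^r(g\mu)$ and $q:=s_r/(s_r+r)$. By Lemmas \ref{abd} and \ref{homog}, Proposition \ref{renewal} applies; let $K$ be the limit that it provides. By (\ref{E}), as $\lambda\to\infty$,
\[
\Phi(\lambda):=\min_{k\geq1}(\lambda V_k+k)=F(\lambda^{1/r}g)\sim A\lambda^q,\qquad A:=K\mathcal E(g).
\]
Let $k(\lambda)$ attain the minimum. For all $t>0$,
\[
\Phi(t\lambda)\leq\Phi(\lambda)+(t-1)\lambda V_{k(\lambda)}.
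\]
Divide by $\lambda^q$, let $\lambda\to\infty$, and then let $t\to1$ from either side. This gives
\[
V_{k(\lambda)}\sim qA\lambda^{q-1},\qquad k(\lambda)\sim(1-q)A\lambda^q.
\]
Given $\epsilon\in(0,1)$ and $k$, define $\lambda_\pm$ by $(1-q)A\lambda_\pm^q=(1\pm\epsilon)k$. For large $k$ we have $k(\lambda_-)\leq k\leq k(\lambda_+)$. Since $V_k$ is non-increasing and $(1-q)/q=r/s_r$, letting $k\to\infty$ and then $\epsilon\to0$ yields
\[
k^{r/s_r}V_k\to q(1-q)^{r/s_r}A^{1+r/s_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Proposition \ref{zador} with $g=\mathrm{Id}$. By (\ref{E}) and (A1), the numbers $w_\sigma:=\mathcal E(B_\sigma)/\mathcal E(\mathrm{Id})$ define a probability measure $\mu_r$ on $E$ with $\mu_r(f_\sigma(E))=w_\sigma$. It satisfies the stated bounds.

Let $Z_k$ be $k$-optimal. Then $\card(Z_k)=k$ by \cite[Theorem 4.1]{GL00}. Also $\max_{x\in E}d(x,Z_k)\to0$, because $e_{k,r}(\mu)\to0$ and $E$ is the support of $\mu$.

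Fix $n$, and take $\epsilon$ so small that the $\epsilon$-neighbourhoods of the sets $f_\sigma(E)$, $\sigma\in\Omega_n$, are disjoint. Let $k_\sigma$ be the number of points of $Z_k$ in the neighbourhood of $f_\sigma(E)$. For large $k$,
\[
e_{k,r}^r(\mu)\geq\sum_{\sigma\in\Omega_n}e_{k_\sigma,r}^r(B_\sigma\mu).
\]
In particular, each $k_\sigma$ tends to infinity. Suppose that $k_\sigma/k\to z_\sigma$ along a subsequence. Then $\sum z_\sigma\leq1$. By Proposition \ref{zador} and Jensen's inequality,
\[
1\geq\sum_{\sigma\in\Omega_n}w_\sigma(z_\sigma/w_\sigma)^{-r/s_r}\geq\Big(\sum_{\sigma\in\Omega_n}z_\sigma\Big)^{-r/s_r}\geq1.
\]
Equality forces $z_\sigma=w_\sigma$. So $k_\sigma/k\to w_\sigma$ for every $n$ and every small $\epsilon$. This proves the weak convergence.
\end{proof}

\section{The existence of the Minkowski content of $E$}
In this section $r=\infty$, so that $B_i=A_i$ and $\ell(g)=\alpha_2(g)$. We assume only that $\dim_HE>1$. Replacing the system by an iterate $(f_\sigma)_{\sigma\in\Omega_n}$ does not affect $E$, (A1) or (A2). The following lemma, a variant of an approximation in \cite{MS}, therefore allows us to assume that $H>\chi$.

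\begin{lemma}\label{weights}
Some iterate of the system carries a positive probability vector with $H>\chi$.
\end{lemma}
\begin{proof}
By (f4), $P_\infty(1)>0$. By submultiplicativity, $S_n:=\sum_{\sigma\in\Omega_n}\|A_\sigma\|\geq e^{nP_\infty(1)}$. Let $\epsilon>0$. By (f2) for the uniform weights, there are $\gamma\in(0,1)$ and $l$ such that, for all unit vectors $v,e$, at most $\epsilon N^l$ words $\tau\in\Omega_l$ satisfy $|\langle v_\tau,e\rangle|<\gamma$.

For $\tau\in\Omega_l$ and $\sigma\in\Omega_n$, put $p_{\tau\sigma}:=N^{-l}\|A_\sigma\|/S_n$. Fix $v$ and $\sigma$. The ratio $|A_\sigma^Tv_\tau|/\|A_\sigma\|$ is always at least $\ua^n$, and it is at least $\gamma$ for all but $\epsilon N^l$ words $\tau$. So for every $v$,
\[
\sum_{\tau,\sigma}p_{\tau\sigma}\log\frac{|A_{\tau\sigma}^Tv|}{p_{\tau\sigma}}\geq nP_\infty(1)+l\log\ua+\log\gamma+\epsilon n\log\ua.
\]
The right side is positive if $\epsilon$ is small and $n$ is large. By (f1), integrating the left side against the stationary measure of the new weights gives $H-\chi$.
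\end{proof}

From now on, $\mu$ is the measure given by Lemma \ref{weights}, and we work with the corresponding iterate. For $\rho>0$, let $E(v,\rho):=E+[-\rho,\rho]v^\perp$.

\begin{lemma}\label{lsc}
If $v_n\to v$ and $\rho_n\to\rho>0$, then $\liminf_n|E(v_n,\rho_n)|\geq|E(v,\rho)|$.
\end{lemma}
\begin{proof}
We first show, as in \cite{MaS}, that $h_v>0$ almost everywhere on $\pi_v(E)$. Let $y\in\pi_v(E)$ and $0<t<1$. Choose $\sigma\in\Gamma_v(t)$ with $y\in\pi_vf_\sigma(E)$. By (\ref{ui}) applied to $v_\sigma$, the density $h_v$ is positive on a subset of $[y-2t,y+2t]$ of measure at least $\ua\epsilon_2t$. So $y$ is not a Lebesgue density point of $\{h_v=0\}$, and the assertion follows.

Put $Y_\sigma(v):=\pi_vf_\sigma(E)$. By the above, $\pi_vf_\sigma\mu$ is equivalent to Lebesgue measure on $Y_\sigma(v)$. By continuity in total variation, the mass that it gives to the complement of $Y_\sigma(v_n)$ tends to zero. Hence $|Y_\sigma(v)\setminus Y_\sigma(v_n)|\to0$.

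Let $0<\epsilon<\rho/3$, choose $l$ with $\oa^l\leq\epsilon$, and put $y_\sigma:=\pi_{v^\perp}f_\sigma(0)$. Define
\[
Y(v'):=\bigcup_{\sigma\in\Omega_l}Y_\sigma(v')\times[y_\sigma-\rho+2\epsilon,\,y_\sigma+\rho-2\epsilon].
\]
For large $n$, the set $E(v_n,\rho_n)$, written in the basis $v_n,v_n^\perp$, contains $Y(v_n)$. The set $Y(v)$ contains $E(v,\rho-3\epsilon)$, written in the basis $v,v^\perp$. Therefore
\[
\liminf_n|E(v_n,\rho_n)|\geq|Y(v)|\geq|E(v,\rho-3\epsilon)|.
\]
The length of the $\rho$-neighbourhood of a compact subset of a line is continuous in $\rho$. By Fubini's theorem, the right side tends to $|E(v,\rho)|$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathbb D$ be the closed unit disc. We verify the hypotheses of Proposition \ref{renewal} for $F(g):=|g(E)+\mathbb D|$. Property (a) holds because the area of the $\rho$-neighbourhood of a compact set is continuous in $\rho>0$.

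If $\alpha_2(g)>2/d_0$, the sets $gf_i(E)+\mathbb D$ are disjoint, and $F(g)=\sum_iF(gA_i)$. Otherwise, both sides are at most $C(\alpha_1(g)+1)\leq C\Lambda(g)$. This gives (b).

By (\ref{ui}), $|\pi_v(E)|\geq\epsilon_2$ for all $v$. Hence $F(g)\geq2\epsilon_2\alpha_1(g)=2\epsilon_2\Lambda(g)\ell(g)$, which gives (d).

For (c), note that
\[
F(g)/\Lambda(g)=\ell(g)^2\,|E+g^{-1}\mathbb D|.
\]
Suppose that $\Lambda(g_n)\to\infty$, $v(g_n)\to v$ and $\rho_n:=1/\ell(g_n)\to\rho>0$. The ellipse $g_n^{-1}\mathbb D$ contains the segment $[-\rho_n,\rho_n]v(g_n)^\perp$, and it converges to $[-\rho,\rho]v^\perp$ in the Hausdorff metric. So $E+g_n^{-1}\mathbb D$ contains $E(v(g_n),\rho_n)$, and it eventually lies in any given neighbourhood of the compact set $E(v,\rho)$. By Lemma \ref{lsc}, its area tends to $|E(v,\rho)|$.

Finally, take $g=\delta^{-1}\mathrm{Id}$. Then $F(g)=\delta^{-2}|E_\delta|$ and $\mathcal E(g)=\delta^{-s_\infty}\mathcal E(\mathrm{Id})$. Since $s_\infty=\dim_HE$ by (f4), the theorem follows from Proposition \ref{renewal}.
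\end{proof}

\begin{remark}
The hypothesis that the dimension exceeds one is used in Lemma \ref{root} and, through Lemma \ref{LD}, in Proposition \ref{ac}. Measures and sets of dimension at most one are not treated here, nor are systems with touching pieces. Bedford--McMullen carpets do not satisfy (A2), so Theorem \ref{main1} complements the theorem of \cite{Zhu} and does not contain it.
\end{remark}

\end{document}
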